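\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\ord{\mathrm{ord}}
\def\dR{\mathrm{dR}}
\def\BB{\mathfrak{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Quotients of hyperelliptic jacobians]
{Constant and non-constant quotients of hyperelliptic jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\subset K$ be algebraically closed fields of characteristic $0$. Let $C$ be a hyperelliptic curve over $K$ and $X$ a nonzero quotient of its jacobian $J(C)$.

Suppose that $N_0$ branch points of $C$ are defined over $k$ and $N_1>0$ are not. We prove that $N_0\le(2\dim X+1)N_1$. Equality is attained for all values of $\dim X$ and $N_1$.

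We also prove that if $X$ cannot be defined over $k$, then every quotient of $J(C)$ that can be defined over $k$ has dimension at most $4\dim X$, whatever the genus of $C$. In particular, no hyperelliptic jacobian maps onto both an abelian fivefold defined over $\bar{\Q}$ and an elliptic curve with transcendental $j$-invariant. The second result follows from a sharp lower bound for the genus of the function fields over which a quadratic twist of $X$ acquires a point of infinite order.
\end{abstract}

\maketitle

\section{Definitions, notation, statements}

Throughout, $k\subset K$ are algebraically closed fields of characteristic $0$, for instance $\bar{\Q}\subset\C$. Curves are smooth, projective and connected. Varieties and morphisms are over $K$ unless another field is named. The genus and the jacobian of a curve $C$ are denoted by $g(C)$ and $J(C)$.

An abelian variety $X$ is a {\sl quotient} of an abelian variety $A$ if there is a surjective homomorphism $A\to X$. We call $X$ {\sl constant} if it is the base change of an abelian variety over $k$. Abelian subvarieties of a constant abelian variety are defined over $k$, by Chow's theorem \cite[Sect.~3]{Conrad}, and so are its torsion points. Hence its quotients are constant, and constancy is invariant under isogeny.

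Let $f(x)\in K[x]$ be a squarefree polynomial of degree at least $3$. Let $C_f$ be the curve with affine equation $y^2=f(x)$, and let $\BB_f\subset\PP^1(K)$ be the set of branch points of $x:C_f\to\PP^1$. It consists of the roots of $f$, together with $\infty$ when $\deg f$ is odd. We put
$$N(f)=\#\BB_f=2g(C_f)+2,$$
$$N_0(f)=\#\bigl(\BB_f\cap\PP^1(k)\bigr),\qquad N_1(f)=N(f)-N_0(f).$$

Zarhin \cite{ZarhinMRL,Zarhin} rules out endomorphisms of $J(C_f)$, and homomorphisms from $J(C_f)$ to a second hyperelliptic jacobian, by means of the Galois action on the roots. We give criteria of another kind. They involve no Galois groups, they exclude all small targets at once, and they are uniform in the genus. The price is that some datum must be transcendental over $k$. A single transcendental parameter is enough, and the dependence on it may be arbitrary.

\subsection{Elliptic curves}

For elliptic quotients our results read as follows.

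\begin{thm}\label{ell1}
Suppose that more than three quarters of the points of $\BB_f$, but not all of them, lie in $\PP^1(k)$. Then $\Hom(J(C_f),E)=\{0\}$ for every elliptic curve $E$ over $K$.
\end{thm}

\begin{thm}\label{ell2}
Let $E$ be an elliptic curve with $j(E)\notin k$, and let $Y$ be a constant abelian variety of dimension at least $5$. Then no hyperelliptic jacobian has both $E$ and $Y$ among its quotients.
\end{thm}

\begin{rem}
We are free to choose $k$. So Theorem \ref{ell2} says that the $j$-invariants of {\sl all} elliptic quotients of a hyperelliptic jacobian are algebraic over a field of definition of {\sl any} quotient of dimension at least $5$. For example, if a complex hyperelliptic jacobian has a quotient of CM type of dimension at least $5$, then all its elliptic quotients have algebraic $j$-invariant.
\end{rem}

\begin{cor}\label{square}
Let $f\in k[x]$ be squarefree of degree at least $11$, and let $h\in K[x]$ be a squarefree cubic with $j(C_h)\notin k$. If $u,v\in K(s)\setminus K$, then $f(u)h(v)$ is not a square in $K(s)$.
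\end{cor}

\begin{proof}[Proof of Corollary \ref{square} (modulo Theorem \ref{ell2})]
Since $\PP^1$ does not cover $C_f$, the field $K(s,\sqrt{f(u)})$ is the function field of a hyperelliptic curve $C$ that covers $C_f$. If $f(u)h(v)$ were a square, then $C$ would cover $C_h$ too. This is impossible, because $J(C_f)$ is constant of dimension at least $5$.
\end{proof}

\begin{rem}
For two cubics, identities of the form $f(u)h(v)=\text{square}$ do exist. They are the basis of the work of Kuwata and Wang \cite{KW} on simultaneous quadratic twists.
\end{rem}

\subsection{Quotients of arbitrary dimension}

Theorems \ref{ell1} and \ref{ell2} are the case $\dim X=1$ of the next two statements.

\begin{thm}\label{roots}
Suppose that $N_1(f)>0$. Then every nonzero quotient $X$ of $J(C_f)$ satisfies
$$N_0(f)\le(2\dim X+1)\,N_1(f).$$
If $X$ is constant, then $N_0(f)\le N_1(f)$.
\end{thm}

\begin{thm}\label{trace}
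Let $X$ and $Y$ be quotients of the same hyperelliptic jacobian. If $Y$ is constant and $X$ is not, then
$$\dim Y\le 4\dim X.$$
\end{thm}

Theorem \ref{trace} will be derived from a result about Mordell--Weil groups. Let $X$ be an abelian variety over $K$, and let $X^f$ be its quadratic twist over $K(z)$ by $f(z)$. If $L\supset K(z)$ is a field in which $f(z)$ is not a square, then $X^f(L)$ is the group of points of $X(L(\sqrt{f(z)}))$ on which the nontrivial automorphism over $L$ acts as $-1$.

\begin{thm}\label{genus}
Let $f\in k[z]$ be squarefree of degree at least $3$. Let $X$ be an abelian variety over $K$ without nonzero constant quotients. Let $D$ be a curve and $z:D\to\PP^1$ a morphism of degree $n\ge1$. If $X^f(K(D))$ contains a point of infinite order, then
$$2g(D)-2\ \ge\ n\left(\frac{N(f)}{4\dim X+2}-2\right).$$
In particular, if $N(f)\ge 8\dim X+4$, then $X^f$ has rank $0$ over every finite extension of $K(z)$ of genus $0$.
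\end{thm}

\begin{ex}\label{sharp}
Fix $a\ge1$, an element $t\in K\setminus k$, and a squarefree polynomial $S\in k[x]$ of degree $2a+1$ with $S(0)\ne0$. Put
$$h(x)=S(x)(x-t),\qquad X=J(C_h).$$
Then $\dim X=a$. By Theorem \ref{roots}, $X$ has no nonzero constant quotient.
\begin{itemize}
\item[(i)] Let $m\ge1$ and $f(x)=h(x^m)$. Then $C_f$ covers $C_h$, while $N_0(f)=(2a+1)m$ and $N_1(f)=m$. So the first inequality of Theorem \ref{roots} is sharp for all values of $\dim X$ and $N_1(f)$. In particular, the fraction $3/4$ in Theorem \ref{ell1} is optimal.

\item[(ii)] Let $f(z)=S(z^2)$, and let $D$ be the conic $w^2=z^2-t$. The double cover $C$ of $D$ given by $y^2=f(z)$ is hyperelliptic. It maps onto $C_h$ by $(z,w,y)\mapsto(z^2,wy)$, compatibly with the involutions. Hence $X^f(K(D))$ has a point of infinite order. Here $n=2$, $g(D)=0$ and $N(f)=4a+2$, so equality holds in Theorem \ref{genus}.

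\item[(iii)] The curve $C$ of (ii) also covers the constant curve $C_f$, which has genus $2a$. Hence the factor $4$ in Theorem \ref{trace} cannot be replaced by a number less than $2$.
\end{itemize}
\end{ex}

\begin{cor}\label{hom}
Suppose that $N_1(f)>0$.
\begin{itemize}
\item[(i)] Let $h\in K[x]$ be any squarefree polynomial of degree $m\ge3$. If $N_0(f)>mN_1(f)$, then
$$\Hom(J(C_f),J(C_h))=\{0\}.$$
\item[(ii)] If $N_0(f)\ge2N_1(f)^2$, then $J(C_f)$ is isogenous to a product of at most $N_1(f)$ simple abelian varieties.
\end{itemize}
\end{cor}

\begin{proof}[Proof of Corollary \ref{hom} (modulo Theorem \ref{roots})]
The image $X$ of a homomorphism $J(C_f)\to J(C_h)$ satisfies $2\dim X+1\le m$, so it is zero. This gives (i).

For (ii), write $N_i=N_i(f)$, and let $r$ be the number of simple factors, counted with multiplicity. Each factor $X$ satisfies $2\dim X\ge(N_0-N_1)/N_1$. Summing over the factors gives
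$$r(N_0-N_1)\le N_1(N_0+N_1-2).$$
Since $N_0>2N_1^2-N_1$, the right side is less than $(N_1+1)(N_0-N_1)$. So $r\le N_1$.
\end{proof}

A rational function of degree greater than $1$ is {\sl indecomposable} if it is not a composite of two rational functions of degree greater than $1$.

\begin{cor}\label{composite}
Let $f\in k[z]$ be squarefree of degree at least $3$. Let $u\in K(x)$ be indecomposable, with at least one critical value outside $\PP^1(k)$. Let $C$ be the curve $y^2=f(u(x))$. If $X$ is an abelian variety with
$$8\dim X+4\le N(f),\qquad \Hom(J(C_f),X)=\{0\},$$
then $\Hom(J(C),X)=\{0\}$.
\end{cor}

\begin{ex}
Let $m\ge11$ and $f(z)=z^m-z-1$. Then $\End(J(C_f))=\Z$ by \cite{ZarhinMRL}, so $J(C_f)$ is simple. Let $u\in\C(x)$ be any indecomposable function with a transcendental critical value. By Corollary \ref{composite}, the curve
$$y^2=u(x)^m-u(x)-1$$
covers no elliptic curve. Neither the degree nor the monodromy group of $u$ plays any further role.
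\end{ex}

\begin{rem}
Here is the earlier work closest to these results.
\begin{itemize}
\item[(i)] When $N_1(f)=1$, Theorem \ref{roots} says that $J(C_f)$ is simple. This case is known, and the monodromy is then Zariski dense in the symplectic group \cite[Sect.~10.1]{KS}. When $N_1(f)>1$, the theorem allows arbitrary algebraic relations among the transcendental roots.

\item[(ii)] The constant part of a non-constant hyperelliptic jacobian of dimension $g$ is known to have dimension at most $(g+1)/2$; see \cite{Cai,LZ}, and \cite{BGN} for other curves. That bound compares the constant part with the {\sl whole} of its complement. Theorem \ref{trace} compares it with {\sl each} simple factor of the complement, and so does not involve $g$.

\item[(iii)] Pirola \cite{Pirola} proved that hyperelliptic curves on an abelian variety are rigid up to translation. He deduced that a very general abelian variety of dimension at least $3$ contains none; see also \cite{OJ}. We use his rigidity theorem (Proposition \ref{rigid}). Rigidity does not by itself give Theorem \ref{trace}, because a fixed hyperelliptic curve has hyperelliptic covers with arbitrarily many moduli.

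\item[(iv)] Ulmer \cite{Ulmer} proved that very general elliptic surfaces over $\PP^1$ of Kodaira dimension one contain only the obvious rational curves. Landesman and Litt \cite{LL} bounded from below the ranks of geometric local systems with infinite monodromy on very general curves. Theorems \ref{genus} and \ref{roots} are in the same spirit, but their hypotheses are explicit.
\end{itemize}
\end{rem}

\begin{rem}
Our method needs a nonzero derivation of $K$, so it says nothing when $K=\bar{\Q}$. In particular, we do not decide whether every abelian variety over $\bar{\Q}$ is a quotient of a hyperelliptic jacobian. Nor do we determine the best factor in Theorem \ref{trace}, which lies between $2$ and $4$.
\end{rem}

Section \ref{deriv} sets up the differential algebra and states the two results on which everything rests. The first of them, Proposition \ref{central}, is valid for all curves. Section \ref{mainproof} deduces Theorems \ref{roots}, \ref{genus} and \ref{trace} and Corollary \ref{composite}. Section \ref{auxproof} proves the results of Section \ref{deriv}.

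\section{Derivations and differentials on curves}\label{deriv}

Let $C$ be a curve with function field $F=K(C)$, and fix $z\in F\setminus K$. For $Q\in C(K)$, let $e_Q$ be the ramification index of $z:C\to\PP^1$ at $Q$. We call $Q$ {\sl stationary} if $z(Q)\in\PP^1(k)$, and {\sl moving} otherwise. The {\sl moving ramification} of $z$ is
$$R(C,z)=\sum_{Q\ \mathrm{moving}}(e_Q-1).$$

Let $\Phi:J(C)\to X$ be a surjective homomorphism, and let $\phi:C\to X$ be its composite with an Abel--Jacobi map. We put
$$U_\Phi=\phi^*H^0(X,\Omega^1_X)\subset H^0(C,\Omega^1_C),$$
$$F_\Phi=K\bigl(z,\ \omega/dz:\ \omega\in U_\Phi\bigr)\subset F.$$
Since the characteristic is $0$, we have $\dim_KU_\Phi=\dim X$.

The following proposition says that a small quotient of $J(C)$ forces the existence of a function with few poles.

\begin{prop}\label{central}
Suppose that $a=\dim X>0$. Put $c=1$ if $X$ is constant and $c=2a+1$ otherwise. Then at least one of the following holds.
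\begin{itemize}
\item[(A)] The extension $F_\Phi/K(z)$ is unramified outside $\PP^1(k)$, and $X$ is constant.
\item[(B)] There is a function $\mu\in F\setminus K$ of degree at most $c\,R(C,z)$ that is regular at all stationary points.
\end{itemize}
Suppose moreover that $\iota$ is an involution of $C$ with $\iota^*z=z$ and $\Phi\circ\iota_*=-\Phi$. If {\rm (A)} fails, then $\mu$ may be chosen with $\iota^*\mu=-\mu$, and $\iota$ has at most $c\,R(C,z)$ stationary fixed points.
\end{prop}

\begin{rem}
In particular, if $C$ is any curve and $X$ is a non-constant quotient of $J(C)$, then the gonality of $C$ is at most $(2\dim X+1)R(C,z)$ for every $z$.

The function $\mu$ is the inhomogeneous term of a Picard--Fuchs equation, that is, the value at $\phi$ of one of Manin's maps \cite{Manin63}. Our point is to differentiate with $z$ held fixed, and then to compare the poles of $\mu$ with the zeros forced by $\iota$.
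\end{rem}

The second ingredient is Pirola's rigidity theorem \cite{Pirola} (see also \cite{OJ,LZ}). We include a short algebraic proof of the form that we need.

\begin{prop}[Pirola]\label{rigid}
Let $C=C_f$, with function field $F=K(x,y)$ and involution $\iota:y\mapsto-y$. Let $Y_0$ be an abelian variety over $k$, and let $\phi:C\to Y_0\times_kK$ be a non-constant morphism with $\phi\circ\iota=-\phi$. Let $F_0\subset F$ be the field generated over $k$ by the coordinates of the corresponding point of $Y_0(F)$. Then
$$F_0=k\bigl(z,\sqrt{h(z)}\bigr),\qquad \iota^*\sqrt{h(z)}=-\sqrt{h(z)},$$
for some $z\in K(x)\setminus K$ and some squarefree $h\in k[z]$ of degree at least $3$. Consequently $\phi$ factors through the curve $C_h$.
\end{prop}

\subsection{The Gauss--Manin connection}\label{GM}

Let $\partial$ be a derivation of $K$ over $k$. It has a unique extension to $F$ with $\partial z=0$. By uniqueness, this extension commutes with every automorphism of $F/K(z)$. We let it act on differentials by
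$$\partial(g\,dz)=(\partial g)\,dz,\qquad g\in F.$$

We use the following standard facts \cite{Manin58,KO}. The space $H^1_{\dR}(C/K)$ is the quotient of the space of differentials of the second kind by the space of exact differentials. The operator $\partial$ preserves both spaces and induces the Gauss--Manin connection $\nabla_\partial$ on the quotient. The Gauss--Manin connection commutes with pullback by morphisms of smooth projective varieties. On a variety defined over $k$, it kills the classes defined over $k$.

Hence $\phi^*H^1_{\dR}(X/K)$ is a $\nabla_\partial$-stable subspace of $H^1_{\dR}(C/K)$ of dimension at most $2\dim X$. If $X$ is constant, then $U_\Phi$ has a basis consisting of differentials $\omega$ for which $\partial\omega$ is exact.

\subsection{Local behavior of the derivation}

\begin{lem}\label{local}
Let $\omega$ be a rational differential on $C$, let $Q\in C(K)$, and put $t=z(Q)$.
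\begin{itemize}
\item[(i)] Suppose that $Q$ is stationary or that $e_Q=1$. If $\omega$ is regular at $Q$, then so is $\partial\omega$.
\item[(ii)] In all cases, $\ord_Q(\partial\omega)\ge\ord_Q(\omega)-e_Q$.
\item[(iii)] Suppose that $Q$ is moving, that $\partial t\ne0$, and that the numbers $\ord_Q(\partial^j\omega)$, $j\ge0$, are bounded below. Then the expansion of $\omega/dz$ at $Q$ lies in $K((z-t))$.
\end{itemize}
\end{lem}

\section{Quotients of hyperelliptic jacobians: proofs}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{roots}]
Apply Proposition \ref{central} to $C=C_f$, the function $z=x$, the hyperelliptic involution $\iota$, and a surjection $\Phi:J(C_f)\to X$. Here $\iota_*=-1$ and $R(C_f,x)=N_1(f)$. The involution has exactly $N_0(f)$ stationary fixed points.

If $0\ne\omega\in U_\Phi$, then $\iota$ changes the sign of $\omega/dx$. So $F_\Phi$ is larger than $K(x)$, and therefore equals $K(C_f)$. This field is ramified outside $\PP^1(k)$, because $N_1(f)>0$. Thus (A) fails, and $N_0(f)\le c\,N_1(f)$.
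\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
Put $a=\dim X$ and $N=N(f)$. If $f(z)$ is a square in $K(D)$, then $D$ covers $C_f$ with degree $n/2$. The Riemann--Hurwitz formula then gives $2g(D)-2\ge n(N/2-2)$, which suffices.

Assume that $f(z)$ is not a square. Let $C\to D$ be the double cover defined by $\sqrt{f(z)}$, and let $\iota$ be its involution. A point of infinite order of $X^f(K(D))$ is a morphism $\psi:C\to X$ with $\psi\circ\iota=-\psi$. Its image is not a single point, since that point would have order dividing $2$. So $\psi$ induces a surjection $\Phi:J(C)\to X'$ onto a nonzero abelian subvariety $X'\subset X$, and $\Phi\circ\iota_*=-\Phi$. By Poincar\'e's reducibility theorem $X'$ is a quotient of $X$, so it is not constant. Hence alternative (A) of Proposition \ref{central} fails.

Let $R_0$ and $R_1$ be the sums of $e_Q-1$ over the stationary and the moving points of $D$, respectively. By the Riemann--Hurwitz formula,
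$$R_0+R_1=2g(D)-2+2n.$$
The cover $C\to D$ is branched exactly at the points $Q$ with $z(Q)\in\BB_f$ and $e_Q$ odd. Since $\BB_f\subset\PP^1(k)$, these points are stationary. So all fixed points of $\iota$ are stationary, and $R(C,z)=2R_1$.

Let $\nu$ be the number of fixed points of $\iota$. We have $2-e\le1$ for odd $e\ge1$, and $2-e\le0$ for even $e\ge2$. Therefore
$$\nu\ \ge\sum_{\substack{Q\in D(K)\\ z(Q)\in\BB_f}}\bigl(e_Q-2(e_Q-1)\bigr)\ \ge\ Nn-2R_0.$$
On the other hand, Proposition \ref{central} gives $\nu\le(2a+1)\cdot2R_1$. Hence
$$Nn\le2R_0+(4a+2)R_1\le(4a+2)\bigl(2g(D)-2+2n\bigr),$$
which is the required inequality. If $g(D)=0$, it forces $N<8a+4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
Let $X$ and $Y$ be quotients of $J(C_f)$. We may assume that $Y\ne0$. Since $X$ is not constant, one of its simple quotients is not constant. Passing to this quotient, we may assume that $X$ is simple. Then $X$ has no nonzero constant quotient.

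Embed $C_f$ in $J(C_f)$ by means of a fixed point of $\iota$. We obtain non-constant morphisms
$$\phi:C_f\to Y,\qquad\psi:C_f\to X$$
that change sign under $\iota$. Apply Proposition \ref{rigid} to $\phi$. It provides $z\in K(x)\setminus K$ and $h\in k[z]$ such that $\phi$ factors through $C_h$ and
$$K(C_f)=K\bigl(x,\sqrt{h(z)}\bigr).$$
Then $Y$ is a quotient of $J(C_h)$, so $\dim Y\le g(C_h)$.

The morphism $\psi$ is a point of infinite order of $X^h$ over the genus $0$ extension $K(x)$ of $K(z)$. By Theorem \ref{genus},
$$2g(C_h)+2=N(h)<8\dim X+4.$$
It follows that $\dim Y\le g(C_h)\le4\dim X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{composite}]
We may treat the simple factors of $X$ separately, so let $X$ be simple. Suppose that $\Hom(J(C),X)\ne\{0\}$. As in the previous proof, there is a non-constant morphism $\psi:C\to X$ that changes sign under the hyperelliptic involution. It is a point of infinite order of $X^f$ over the genus $0$ extension $K(x)$ of $K(u)$. By Theorem \ref{genus}, $X$ must be constant.

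Let $p:C\to C_f$ be the covering $(x,y)\mapsto(u(x),y)$. Let $\alpha:C_f\to J(C_f)$ be the embedding over $k$ given by a Weierstrass point. Apply Proposition \ref{rigid} to
$$(\alpha\circ p,\psi):C\to J(C_f)\times X.$$
The resulting field $F_0$ contains $k(u,y)$, since $\alpha$ is an embedding. So its subfield of invariants $k(z)$ contains $u$. Thus $u=u_0(z(x))$, where $u_0$ has coefficients in $k$.

If $z(x)$ had degree $1$, all critical values of $u$ would lie in $\PP^1(k)$. Since $u$ is indecomposable, it follows that $\deg u_0=1$. Therefore $F_0=k(u,y)$, and $\psi$ factors through $C_f$. This contradicts the assumption $\Hom(J(C_f),X)=\{0\}$.
\end{proof}

\section{Proofs of auxiliary results}\label{auxproof}

\begin{proof}[Proof of Lemma \ref{local}]
Put $e=e_Q$. The completion of $F$ at $Q$ is $K((w))$, where $w^e=z-t$ if $t\ne\infty$ and $w^e=1/z$ if $t=\infty$. We adopt the convention $\partial\infty=0$. The rule
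\begin{equation}\label{formula}
\sum_m c_mw^m\ \longmapsto\ \sum_m(\partial c_m)w^m-\frac{\partial t}{e}\sum_m m\,c_mw^{m-e}
\end{equation}
defines a derivation of $K((w))$ that agrees with $\partial$ on $K$ and kills $z$. Since $F/K(z)$ is finite and separable, it agrees with $\partial$ on $F$.

Write $\omega=g\,dz$. By \eqref{formula}, we have $\ord_Q(\partial g)\ge\ord_Q(g)-e$. This proves (ii).

If $Q$ is stationary, then $\partial t=0$, so $\ord_Q(\partial g)\ge\ord_Q(g)$. If $Q$ is moving and $e=1$, then $dz=dw$ and \eqref{formula} preserves $K[[w]]$. This proves (i).

For (iii), consider the decomposition
$$K((w))=\bigoplus_{r=0}^{e-1}w^rK((z-t)).$$
Each summand is stable under \eqref{formula}, and the order of a series is the least of the orders of its components. Let $g_r$ be a nonzero element of a summand with $r\ne0$. Its order $m$ is not divisible by $e$, so $m\ne0$. As $\partial t\ne0$, the order of $\partial g_r$ is exactly $m-e$. By induction, $\partial^jg_r$ has order $m-je$ for all $j$. If the orders of the $\partial^jg$ are bounded below, the components of $g$ with $r\ne0$ must therefore vanish.
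\end{proof}

\begin{proof}[Proof of Proposition \ref{central}]
Only finitely many points of $C$ are both moving and ramified. The value $t$ of $z$ at such a point is transcendental over $k$. So $\partial\mapsto\partial t$ is a nonzero linear functional on the $K$-vector space of derivations of $K$ over $k$. A vector space over an infinite field is not a finite union of proper subspaces. We may therefore fix a derivation $\partial$ such that
$$\partial\bigl(z(Q)\bigr)\ne0\quad\text{for every moving point $Q$ with }e_Q>1.$$
Extend $\partial$ to $F$ and to differentials as in Subsection \ref{GM}. Write $U=U_\Phi$, and let $U_j$ be the $K$-span of $U,\partial U,\dots,\partial^jU$. By the Leibniz rule, $\partial U_j\subset U_{j+1}$.

\medskip
{\sl Case 1: $U_{j+1}=U_j$ for some $j$.} We show that (A) holds.

The space $U_j$ is finite-dimensional and stable under $\partial$. So for every $\omega\in U$ and every $Q$, the numbers $\ord_Q(\partial^i\omega)$, $i\ge0$, are bounded below. Let $Q$ be a moving point and $t=z(Q)$. The image of $F_\Phi$ in the completion of $F$ at $Q$ lies in $K((z-t))$. This is clear if $e_Q=1$, and follows from Lemma \ref{local}(iii) otherwise. Every place of $F_\Phi$ extends to $F$, so $F_\Phi/K(z)$ is unramified outside $\PP^1(k)$.

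Let $C'$ be the curve with function field $F_\Phi$, and let $\pi:C\to C'$ be the natural map. In characteristic $0$, the finite \'etale covers of an open subset of $\PP^1$ do not change under extension of the algebraically closed ground field \cite[Exp.~XIII]{SGA}. Hence $C'$ can be defined over $k$, and $J(C')$ is constant.

By the definition of $F_\Phi$, each $\omega\in U$ is the pullback of a rational differential on $C'$. That differential is regular, because its pullback is. So
$$U\subset\pi^*H^0(C',\Omega^1_{C'}).$$
Let $P$ be the identity component of the kernel of $\pi_*:J(C)\to J(C')$. Its Lie algebra is the annihilator of $\pi^*H^0(C',\Omega^1_{C'})$. Thus the differential of $\Phi$ vanishes on the Lie algebra of $P$, and $\Phi(P)=0$. So $X$ is a quotient of $J(C)/P$, which is isogenous to $J(C')$. Therefore $X$ is constant.

\medskip
{\sl Case 2: $U_{j+1}\ne U_j$ for all $j$.} We show that (B) holds.

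Put $l=1$ if $X$ is constant and $l=a+1$ otherwise. Then $c=2l-1$. We claim that $U_l$ contains a nonzero exact differential.

If $X$ is constant, then $U$ has a basis whose images under $\partial$ are exact. One of these images is nonzero, since $U_1\ne U_0$. If $X$ is not constant, we use the inequality
$$\dim U_{a+1}\ge\dim U+(a+1)=2a+1.$$
The elements of $U_{a+1}$ are of the second kind. Their classes lie in $\phi^*H^1_{\dR}(X/K)$, which has dimension at most $2a$. So some nonzero element has class zero. This proves the claim.

Let $d\mu$ be a nonzero exact differential in $U_l$. Then $\mu\notin K$. By Lemma \ref{local}(i), $d\mu$ is regular away from the moving ramified points, and hence so is $\mu$. At a moving point $Q$ with $e=e_Q\ge2$, Lemma \ref{local}(ii) gives $\ord_Q(d\mu)\ge-le$. The order of the pole of $\mu$ at $Q$ is therefore at most
$$le-1=(2l-1)(e-1)-(l-1)(e-2)\le c\,(e-1).$$
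Summing over $Q$, we get $\deg\mu\le c\,R(C,z)$. This is (B).

\medskip
Finally, let $\iota$ be as in the statement, and suppose that (A) fails. Then we are in Case 2. The involution acts as $-1$ on $U$ and commutes with $\partial$, so it acts as $-1$ on $U_l$. Replacing $\mu$ by $(\mu-\iota^*\mu)/2$ does not change $d\mu$, so we may assume that $\iota^*\mu=-\mu$. At a stationary fixed point $Q$ of $\iota$, the function $\mu$ is regular and $\mu(Q)=-\mu(Q)$. So every such point is a zero of $\mu$, and their number is at most $\deg\mu\le c\,R(C,z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Put $g=g(C)$. After a change of the coordinate $x$, we may assume that $\deg f=2g+2$. Let $P\in Y_0(F)$ be the point defined by $\phi$. For an invariant $1$-form $\theta$ on $Y_0$, consider its pullback
$$P^*\theta\in\Omega_{F/k}=F\,dx\oplus(F\otimes_K\Omega_{K/k}).$$
We shall show that these pullbacks span a line over $F$.

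Let $\partial$ be any derivation of $K$ over $k$, extended to $F$ by $\partial x=0$. Since $\iota(P)=-P$, the involution changes the sign of $P^*\theta$. Hence
$$\langle P^*\theta,d/dx\rangle=\frac{p_\theta(x)}{y},\qquad
\langle P^*\theta,\partial\rangle=\frac{r_\theta(x)}{y}$$
with $p_\theta,r_\theta\in K(x)$. The differential $p_\theta\,dx/y=\phi^*\theta$ is regular on $C$, so $p_\theta$ is a polynomial of degree at most $g-1$.

Since $\phi$ is a morphism, $P^*\theta$ comes from $\Omega_{\mathcal{O}_Q/k}$ for every $Q\in C(K)$. So its value on a derivation that preserves the local ring $\mathcal{O}_Q$ is regular at $Q$.

If $x$ is unramified at $Q$, then $\partial$ preserves $\mathcal{O}_Q$, by \eqref{formula} with $z=x$. Hence $r_\theta$ has no finite poles outside the roots of $f$, and its pole at infinity has order at most $g+1$.

Now let $Q$ lie over a root $\beta$ of $f$. The derivation $\partial+(\partial\beta)\,d/dx$ kills $x-\beta$. So it preserves $\mathcal{O}_Q$, by \eqref{formula} with $z=x-\beta$. Thus $(r_\theta+(\partial\beta)p_\theta)/y$ is regular at $Q$. As $y$ vanishes at $Q$, the function $r_\theta$ is regular at $\beta$ and
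$$r_\theta(\beta)=-(\partial\beta)\,p_\theta(\beta).$$
In particular, $r_\theta$ is a polynomial of degree at most $g+1$.

For two invariant forms $\theta$ and $\theta'$, the polynomial $p_\theta r_{\theta'}-p_{\theta'}r_\theta$ has degree at most $2g$ and vanishes at all $2g+2$ roots of $f$. So it is zero. Since $\phi$ is non-constant, we can fix $\theta'$ with $p_{\theta'}\ne0$. The derivation $d/dx$ and the various $\partial$ separate the elements of $\Omega_{F/k}$. We conclude that
$$P^*\theta=\frac{p_\theta}{p_{\theta'}}\,P^*\theta'\quad\text{for all }\theta.$$

The forms $P^*\theta$ span the image of $F\otimes_{F_0}\Omega_{F_0/k}$ in $\Omega_{F/k}$, and this map is injective in characteristic $0$. So $F_0$ has transcendence degree $1$ over $k$. It is therefore the function field of a curve $C_0$ over $k$, and $\phi$ factors as
$$C\to C_0\times_kK\to Y_0\times_kK.$$
Both arrows are non-constant, because $\phi$ is. In particular, $g(C_0)\ge1$.

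The points $P$ and $-P$ generate the same field, so $\iota$ preserves $F_0$. It acts nontrivially on $F_0$, since $2P\ne0$. Over $K$, the quotient $C_0/\iota$ is covered by $C/\iota=\PP^1$, so it has genus $0$. Thus the invariants of $\iota$ in $F_0$ form a field $k(z)$ with $z\in K(x)\setminus K$. Hence $F_0=k(z,\sqrt{h(z)})$ for a squarefree $h\in k[z]$, and $\deg h\ge3$ because $g(C_0)\ge1$.
\end{proof}

\end{document}
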